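\documentclass[reqno]{amsart}
\usepackage{amsmath,amsthm,amssymb}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\CC}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\T}{\mathbb T}
\newcommand{\Ms}{{\mathbb M}^{2\times 2}_{\rm sym}}
\newcommand{\HH}{\mathcal H}
\newcommand{\C}{\mathcal C}
\newcommand{\F}{\mathcal F}
\newcommand{\G}{\mathcal G}
\newcommand{\K}{\mathcal K}
\newcommand{\RR}{\mathcal R}
\newcommand{\e}{\varepsilon}
\newcommand{\ol}{\overline}
\newcommand{\wto}{\rightharpoonup}
\DeclareMathOperator{\dive}{div}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\tr}{tr}

\begin{document}

\title[An elementary approach to the energy release rate]{An elementary
approach to the energy release rate of non smooth planar cracks}
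\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of two theorems of Babadjian, Chambolle and Lemenant on
a planar elastic body containing a compact connected crack with density $1/2$
at its tip: the displacement blows up to a crack-tip field, and the energy
release rate is the value of a minimization problem in the cracked plane. We
test the equation of the Airy function $w$ with $w/(|x|+\delta)$. The resulting
inequality gives at once the decay of the energy, the strong convergence of the
blow-ups and the form of their limits. The energy release rate is then obtained
by passing to the limit in a distance to a subspace of $L^2$.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\noindent In Griffith's theory of brittle fracture \cite{G}, a crack advances
when the elastic energy gained per unit of added length, the \emph{energy
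release rate}, reaches the toughness of the material. For a smooth crack this
rate is computed from the $\sqrt r$ singularity of the displacement at the tip.
In the variational model of Francfort and Marigo \cite{FM} the crack is an
unknown, and the planar existence theory of \cite{C} only provides compact
connected sets of finite length. One therefore needs to describe the
singularity, and the energy it releases, without any smoothness.

Chambolle, Francfort and Marigo \cite{CFM} treated arbitrary connected
increments of a crack which is straight near its tip. Chambolle and Lemenant
\cite{CL} identified the antiplane singularity for a connected crack which
merely has density $1/2$ at the tip. Under the same assumption, Babadjian,
Chambolle and Lemenant \cite{BCL} solved both problems in planar elasticity.
Their proof draws on the sharp Saint-Venant principle of \cite{KKLO},
Kondrat'ev's theory \cite{K}, Grisvard's expansion \cite{Gr}, the description
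of $H^2_0$ by capacities \cite{AH}, the density theorem of \cite{C}, and
stability theorems for Dirichlet and Neumann problems \cite{S,BV,CD}.

Recently, Labourie, Lemenant and Nahon \cite[Section 3]{LLN} found a
monotonicity formula for the biharmonic energy corrected by five boundary
terms. As they point out, it identifies the blow-up limits of the Airy
function. For the construction of that function and for the strong convergence
of its blow-ups they refer to \cite[Propositions 4.3 and 6.1]{BCL}.

\subsection{Main results}

We reprove both main results of \cite{BCL}, namely Theorems 6.4 and 7.1 there,
without using any of the analytic results just listed. We need only Korn's
inequality, Fourier series and basic facts on Sobolev spaces. Three slips in
the statement of \cite[Theorem 6.4]{BCL} have to be corrected; see
Remark~\ref{rem:statement}.

\subsubsection{First result}
Theorem \ref{thm:blowup} says that, along subsequences, the rescaled
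displacement converges to a combination of the opening and sliding modes, with
strong convergence of the strains. The key is Lemma~\ref{lem:key}: if $z$
vanishes near the crack, then
$$\int \Delta z\,\Delta\Big(\frac{z}{|x|+\delta}\Big)\,dx$$
is an explicit sum of nonnegative terms. For a truncation of the Airy function
this integral is bounded independently of $\delta$. One of the terms then
bounds the function at scale $\delta$, and others force the blow-ups to
converge strongly to a $3/2$-homogeneous limit. There are no boundary terms and
no competitors, and no equation has to be solved in the limit.

Testing a higher order equation with a weighted copy of the solution is a
method of Maz'ya, developed with Mayboroda in \cite{MM1,MM2}. The angular form
$Q$ of \eqref{eq:PQ} also appears in the derivative of the monotone quantity of
\cite{LLN}, and Lemma \ref{lem:key} is an integrated relative of that formula.
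What we add is the choice of the weight, for which every term has a sign, and
the observation that strong convergence follows from the same estimate.

\subsubsection{Second result}
Theorem \ref{thm:err} expresses the energy release rate as a minimum over
displacements of the cracked plane. We work with stresses, as was done for
one-sided bounds in \cite{CGP,BCL}. The released energy is half the squared
distance from a compactly supported stress to the divergence free fields that
vanish near the crack, and it is easy to pass to the limit in this distance.
Duality and the Airy function are used in the spirit of \cite{C,BCL}. By
applying the duality directly to symmetric fields we avoid the harmonic
conjugate, capacities and the density of $H^1$ in $LD$.

\medskip

Sections \ref{sec:prel} and \ref{sec:model} contain the notation and the model.
The Airy function is constructed in Section \ref{sec:dual} and estimated in
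Section \ref{sec:bounds}. The two theorems are proved in Sections
\ref{sec:blowup} and \ref{sec:err}. A compactness lemma used in both is proved
in the appendix.

\section{Mathematical preliminaries}\label{sec:prel}

\subsection{General notation}
We write $B_R(a)$ for an open disc, $B_R=B_R(0)$, and $(r,\theta)$ for polar
coordinates, with $\theta\in\T:=\R/2\pi\mathbb Z$. We fix a radial function
$\zeta\in\C_c^\infty(B_2;[0,1])$ equal to $1$ near $\ol B_1$, and set
$\zeta_R:=\zeta(\cdot/R)$. For closed sets, $K_k\to K$ means local Hausdorff
convergence: $\dist(\cdot,K_k)\to\dist(\cdot,K)$ locally uniformly.

Let $\Ms$ be the space of symmetric $2\times2$ matrices. For a scalar function
$z$ we put
$$S(z):=(\Delta z)I-D^2z=
\begin{pmatrix}\partial_{22}z&-\partial_{12}z\\
-\partial_{12}z&\partial_{11}z\end{pmatrix},$$
so that $\dive S(z)=0$ and $|S(z)|=|D^2z|$. Conversely, on a disc $B$, every
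divergence free $\tau\in L^2(B;\Ms)$ equals $S(z)$ for some $z\in H^2(B)$, by
two applications of Poincar\'e's lemma.

\subsection{Korn's inequality}\label{sec:korn}
Let $e(v):=\frac12(\nabla v+\nabla v^T)$ and, for $U$ open,
$$LD(U):=\{v\in L^2_{\rm loc}(U;\R^2): e(v)\in L^2(U;\Ms)\}.$$
A rigid movement is an affine map $m$ with $e(m)=0$. On a bounded Lipschitz
domain $U$, Korn's inequality (see \cite{Ciarlet,T}) states that
$LD(U)=H^1(U;\R^2)$ and $\|v-m\|_{H^1}\le C\|e(v)\|_{L^2}$, where $m$ is the
$L^2$ projection of $v$ onto rigid movements. One may replace $m$ by $0$ for
the maps $v$ that vanish on a given nonempty open part of $\partial U$.

We use the following consequence.
\begin{itemize}
\item[(K)] Let $U$ be any connected open set, and let $e(v_n)$ converge in
$L^2_{\rm loc}(U)$. Choose rigid movements $m_n$ such that $v_n-m_n$ converges
in $H^1$ of one disc in $U$. Then $v_n-m_n$ converges in $H^1_{\rm loc}(U)$.
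\end{itemize}
Indeed, convergence propagates along chains of overlapping discs, because rigid
movements that converge on an open set converge everywhere.

\subsection{Inequalities on circles}
Throughout, $\|\cdot\|$ without subscript is the norm of $L^2(\T)$. We set
\begin{equation}\label{eq:PQ}
P(g):=\|g'\|^2-\tfrac14\|g\|^2,\qquad
Q(g):=\|g''\|^2-\tfrac52\|g'\|^2+\tfrac9{16}\|g\|^2 .
\end{equation}

\begin{lem}\label{lem:circle}
If $g\in H^1(\T)$ and $g(\alpha)=0$ for some $\alpha$, then $P(g)\ge0$. If
$g\in H^2(\T)$ and $g(\alpha)=g'(\alpha)=0$, then $Q(g)\ge0$. If moreover
$\alpha=\pi$ and $Q(g)=0$, there are $c_1,c_2\in\R$ such that
\begin{equation}\label{eq:g}
g(\theta)=c_1\big(3\cos\tfrac\theta2+\cos\tfrac{3\theta}2\big)
+c_2\big(\sin\tfrac\theta2+\sin\tfrac{3\theta}2\big),\qquad|\theta|<\pi .
\end{equation}
\end{lem}

\begin{proof}
We may assume $\alpha=\pi$. Extend $g$ from $(-\pi,\pi)$ to $\R$ by the rule
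$g(\theta+2\pi)=-g(\theta)$. By the conditions at $\pi$, the extension is
locally $H^1$, respectively $H^2$. Its Fourier series is
$\sum\hat g_ne^{in\theta}$ with $n\in\mathbb Z+\frac12$, and
$$P(g)=2\pi\sum\big(n^2-\tfrac14\big)|\hat g_n|^2,\qquad
Q(g)=2\pi\sum\big(n^2-\tfrac14\big)\big(n^2-\tfrac94\big)|\hat g_n|^2 .$$
All terms are nonnegative. If $Q(g)=0$, only $n=\pm\frac12,\pm\frac32$ occur,
and $g(\pi)=g'(\pi)=0$ gives \eqref{eq:g}.
\end{proof}

For a disc $B$ and a closed set $K$, let $H^2_{0,K}(B)$ be the closure in
$H^2(B)$ of the functions of $\C^\infty(\ol B)$ that vanish near $K\cap\ol B$.
It contains every function of $H^2(B)$ that vanishes near $K\cap \ol B$. If $K$
is connected, $a\in K$ and $K\not\subset B_R(a)$, then every
$z\in H^2_{0,K}(B_R(a))$ satisfies the Hardy inequality
\begin{equation}\label{eq:hardy}
\int_{B_R(a)}\frac{z^2}{|x-a|^4}\,dx\le
4\int_{B_R(a)}\frac{|\nabla z|^2}{|x-a|^2}\,dx\le
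16\int_{B_R(a)}|D^2z|^2\,dx .
\end{equation}
Indeed, by density we may take $z$ smooth and zero near $K$. Each circle
$\partial B_s(a)$ with $s<R$ meets $K$, so that $P\ge0$ applies on it to $z$,
$\partial_1z$ and $\partial_2z$. It remains to integrate in $s$.

\section{Description of the model}\label{sec:model}

\noindent{\bf The body.} The setting is that of \cite{BCL}. Let
$\Omega\subset\R^2$ be a bounded Lipschitz domain containing $0$. Hooke's law
is $\CC\xi=\lambda(\tr\xi)I+2\mu\xi$ with $\lambda,\mu>0$, and a displacement
$\psi\in H^{1/2}(\partial\Omega;\R^2)$ is imposed on the boundary.

\medskip
\noindent{\bf Cracks and energy.} Let $\K(\ol\Omega)$ be the class of compact
connected sets $K\subset\ol\Omega$ with $0\in K$ and $\HH^1(K)<\infty$. The
elastic energy of $K\in\K(\ol\Omega)$ is
$$\mathcal E(K):=\min\Big\{\frac12\int_\Omega\CC e(v):e(v)\,dx\ :\
v\in LD(\Omega\setminus K),\ v=\psi\text{ on }\partial\Omega\setminus K\Big\}.$$
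Strains are always computed off the crack, and regarded as functions defined
almost everywhere.

\medskip
\noindent{\bf The initial crack.} We fix $\Gamma_0\in\K(\ol\Omega)$ with
\begin{equation}\label{eq:density}
\lim_{\varrho\to0}\frac{\HH^1(\Gamma_0\cap B_\varrho)}{2\varrho}=\frac12,
\end{equation}
and a minimizer $u_0$ for $\mathcal E(\Gamma_0)$. Its stress
$\sigma_0:=\CC e(u_0)$ satisfies
\begin{equation}\label{eq:EL}
\int_\Omega\sigma_0:e(v)\,dx=0\quad\text{for all }
v\in LD(\Omega\setminus\Gamma_0)\text{ with }v=0\text{ on }
\partial\Omega\setminus\Gamma_0 .
\end{equation}
An increment $\Gamma\in\K(\ol\Omega)$ changes the energy by
$$\G(\Gamma):=\mathcal E(\Gamma_0\cup\Gamma)-\mathcal E(\Gamma_0).$$

\medskip
\noindent{\bf Rescaling.} As in \cite{BCL}, the statements involve the
following geometric consequence of \eqref{eq:density}, taken from
\cite[Proposition 1 and Remark 2]{CL}: there are rotations $\RR_\e$ such that
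$$\Sigma_\e:=\e^{-1}\RR_\e(\Gamma_0)\to\Sigma_0:=(-\infty,0]\times\{0\}
\quad\text{as }\e\to0 .$$
The rescaled displacement is
\begin{equation}\label{eq:ueps}
u_\e(y):=\e^{-1/2}\,\RR_\e u_0(\e\RR_\e^{-1}y).
\end{equation}

\section{Duality and the Airy function}\label{sec:dual}

\subsection{Stresses and strains}
Let $O$ be a bounded Lipschitz domain or $\R^2$, and let $K\subset\ol O$ be
closed and Lebesgue negligible. We consider two subspaces of $L^2(O;\Ms)$:
\begin{align*}
X(O,K)&:=\{\tau:\ \dive\tau=0\text{ in }O,\ {\rm supp}\,\tau
\text{ is a compact subset of }\ol O\setminus K\},\\
Y(O,K)&:=\{e(v):\ v\in LD(O\setminus K),\ v=0\text{ on }\partial O\setminus K\}.
\end{align*}
We write $\|\tau\|_*^2:=\int\CC^{-1}\tau:\tau\,dx$, and denote by $d_*$ the
associated distance.

\begin{lem}\label{lem:XY}
For $X=X(O,K)$ and $Y=Y(O,K)$ one has $X^\perp=Y$. Consequently $Y^\perp=\ol X$,
and for all $s\in L^2(O;\Ms)$,
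\begin{equation}\label{eq:dual}
\min_{\xi\in Y}\int_O\Big(\frac12\CC\xi:\xi+s:\xi\Big)dx=-\frac12d_*(s,X)^2 .
\end{equation}
\end{lem}

\begin{proof}
Let $\tau\in X$ and $e(v)\in Y$. Take $\eta\in\C^\infty_c(\R^2\setminus K)$
equal to $1$ near ${\rm supp}\,\tau$. By Korn's inequality
$\eta v\in H^1_0(O;\R^2)$, so that $\int\tau:e(v)=\int\tau:e(\eta v)=0$.

Conversely, let $\xi\in X^\perp$ and $O_n:=\{x\in O\cap B_n:\dist(x,K)>1/n\}$.
If a field of $L^2(O_n;\Ms)$ is orthogonal to $e(v)|_{O_n}$ for all
$v\in\C_c^\infty(O;\R^2)$, then its extension by zero lies in $X$, and so it is
orthogonal to $\xi$. Hence $\xi|_{O_n}$ lies in the closure of these strains,
and there is $v_n\in\C_c^\infty(O;\R^2)$ with
$$\|e(v_n)-\xi\|_{L^2(O_n)}\le1/n .$$
By (K), in each component of $O\setminus K$ the maps $v_n$ converge in
$H^1_{\rm loc}$ after subtraction of rigid movements. Each point of
$\partial O\setminus K$ has a bounded neighborhood $V$, at positive distance
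from $K$, such that $V\cap O$ is a Lipschitz domain. Since $v_n=0$ on
$\partial O$, the sequence $v_n$ itself converges in $H^1(V\cap O)$, and we
subtract nothing in the component containing $V\cap O$. The limit $v$ satisfies
$e(v)=\xi$ and $v=0$ on $\partial O\setminus K$. Thus $\xi\in Y$.

Finally, $\CC Y$ is the orthogonal complement of $X$ for the scalar product
$\langle\cdot,\cdot\rangle_*$, and the integral in \eqref{eq:dual} is
$\frac12\|\CC\xi\|_*^2+\langle s,\CC\xi\rangle_*$. It is minimal when $-\CC\xi$
is the projection of $s$ onto $\CC Y$, whose norm is $d_*(s,X)$.
\end{proof}

\subsection{The Airy function}
Every small circle centered at $0$ meets $\Gamma_0$. By the coarea inequality
\cite[2.10.25]{F} and \eqref{eq:density}, for small $\varrho$,
$$\int_0^\varrho\#(\Gamma_0\cap\partial B_r)\,dr\le
\HH^1(\Gamma_0\cap B_\varrho)<2\varrho .$$
We can therefore fix a disc $B:=B_{R_0}$ with $\ol B\subset\Omega$ whose
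boundary meets $\Gamma_0$ at exactly one point. Collapsing
$\Gamma_0\setminus B$ to that point maps $\Gamma_0$ continuously onto
$\Gamma_0\cap\ol B$. Hence $\Gamma_0\cap\ol B$ is connected.

\begin{lem}\label{lem:airy}
Let $K=\Gamma_0\cup\Gamma$, where $\Gamma\in\K(\ol\Omega)$ and
$\Gamma\subset B$. For every $\tau\in\ol{X(\Omega,K)}$ there is a unique
$z\in H^2_{0,K}(B)$ with $S(z)=\tau$ in $B$, and $z$ depends continuously on
$\tau$.
\end{lem}

\begin{proof}
If $\tau\in X(\Omega,K)$, write $\tau=S(z)$ in $B$. For small $d>0$, $D^2z$
vanishes on the open set $\{x\in B:\dist(x,K\cap\ol B)<d\}$, which is connected
because $K\cap\ol B$ is. After subtracting an affine function, $z$ vanishes
there, so $z\in H^2_{0,K}(B)$. By \eqref{eq:hardy},
$\|z\|_{H^2(B)}\le C\|S(z)\|_{L^2(B)}$ on this space. This gives uniqueness,
continuity and the extension to the closure.
\end{proof}

\begin{prop}\label{prop:airy}
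There is $w_0\in H^2_{0,\Gamma_0}(B)$ such that $S(w_0)=\sigma_0$ in $B$ and
\begin{equation}\label{eq:biharm}
\int_B\Delta w_0\,\Delta z\,dx=0\quad\text{for all }
z\in H^2_0(B\setminus\Gamma_0).
\end{equation}
Moreover, if $\Gamma\in\K(\ol\Omega)$, $\Gamma\subset B_\varrho$ and
$2\varrho\le R_0$, then
\begin{equation}\label{eq:G}
\G(\Gamma)=-\frac12\,d_*\big(S(\zeta_\varrho w_0),
X(\Omega,\Gamma_0\cup\Gamma)\big)^2 .
\end{equation}
\end{prop}

\begin{proof}
By \eqref{eq:EL} and Lemma \ref{lem:XY}, $\sigma_0$ is a limit of fields
$\tau_n\in X(\Omega,\Gamma_0)$. Lemma \ref{lem:airy}, with $\Gamma=\{0\}$,
gives $w_0$ and functions $z_n\to w_0$ that vanish near $\Gamma_0\cap\ol B$ and
satisfy $S(z_n)=\tau_n$ in $B$. In $B\setminus\Gamma_0$ we have
$$\Delta w_0=\tr\sigma_0=2(\lambda+\mu)\dive u_0,\qquad
(\lambda+2\mu)\Delta\dive u_0=\dive\dive\sigma_0=0,$$
and \eqref{eq:biharm} follows.

Writing the competitors for $\mathcal E(\Gamma_0\cup\Gamma)$ as $u_0+v$, we get
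from \eqref{eq:dual} that
$\G(\Gamma)=-\frac12d_*(\sigma_0,X(\Omega,\Gamma_0\cup\Gamma))^2$. The fields
$\tau_n-S(\zeta_\varrho z_n)$ are divergence free, and they vanish near
$\Gamma_0$ and in $B_\varrho$. Their limit $\sigma_0-S(\zeta_\varrho w_0)$
therefore lies in the closure of $X(\Omega,\Gamma_0\cup\Gamma)$, which proves
\eqref{eq:G}.
\end{proof}

\section{Bounds on the Airy function}\label{sec:bounds}

\noindent For a function $f(r,\theta)$ we set
$$J_f(r):=r^4\|f_{rr}\|^2+2r^2P(f_r)+Q(f),$$
where subscripts denote derivatives, and $\|\cdot\|$, $P$, $Q$ act on the
variable $\theta$.

\begin{lem}\label{lem:key}
Let $\delta>0$ and $h:=1/(r+\delta)$. For every
$z=r^{3/2}f\in\C_c^\infty(\R^2\setminus\{0\})$,
\begin{multline}\label{eq:key}
\int_{\R^2}\Delta z\,\Delta(hz)\,dx\\
=\int_0^\infty\Big(hJ_f+4\delta r^3h^3\|f_r\|^2+2\delta rh^3P(f)
+12\delta^2r^2h^5\|f\|^2\Big)dr .
\end{multline}
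\end{lem}

\begin{proof}
Put $\Lambda:=\partial_\theta^2+\frac14$ and $T:=r\partial_r$. Since
$\Delta=r^{-2}(T^2+\partial_\theta^2)$,
\begin{align*}
r^{5/2}\Delta^2z
&=\big[(T-\tfrac12)^2+\partial_\theta^2\big]
  \big[(T+\tfrac32)^2+\partial_\theta^2\big]f\\
&=\big[T(T-1)+\Lambda\big]\big[(T+1)(T+2)+\Lambda\big]f\\
&=(r^4f_{rr})_{rr}+2(r^2\Lambda f_r)_r+\Lambda(\Lambda+2)f .
\end{align*}
The left-hand side of \eqref{eq:key} is the integral of this expression against
$hf\,dr\,d\theta$. Note that $\int_\T g\Lambda g=-P(g)$ and
$\int_\T g\Lambda(\Lambda+2)g=Q(g)$. After integration by parts, the three
terms contribute the integrals over $(0,\infty)$ of, respectively,
\begin{gather*}
hr^4\|f_{rr}\|^2-\big[(r^4h')'+r^4h''\big]\|f_r\|^2+\tfrac12(r^4h'')''\|f\|^2,\\
2hr^2P(f_r)-(r^2h')'P(f),\qquad\text{and}\qquad hQ(f).
\end{gather*}
Using $h'=-h^2$ and $1-rh=\delta h$, we find
\begin{align*}
-(r^4h')'-r^4h''&=4r^3h^2(1-rh)=4\delta r^3h^3,\\
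\tfrac12(r^4h'')''&=12r^2h^3(1-rh)^2=12\delta^2r^2h^5,\\
-(r^2h')'&=2rh^2(1-rh)=2\delta rh^3.\qedhere
\end{align*}
\end{proof}

\begin{prop}\label{prop:bounds}
Write $w_0=r^{3/2}f_0$ and $R_1:=R_0/4$. Then $J_{f_0}\ge0$ a.e.\ in $(0,R_1)$,
and there is $M<\infty$ such that
\begin{equation}\label{eq:bounds}
\int_0^{R_1}J_{f_0}\,\frac{dr}r\le M,\qquad
\int_\delta^{2\delta}\|f_0\|^2\,dr\le M\delta\quad\text{for }0<\delta\le R_1/2 .
\end{equation}
\end{prop}

\begin{proof}
Let first $z=r^{3/2}f\in\C_c^\infty(B\setminus\Gamma_0)$. Every circle
$\partial B_r\subset B$ meets $\Gamma_0$, so Lemma \ref{lem:circle} gives
$J_f\ge0$ and $P(f)\ge0$. By \eqref{eq:key}, for $0<a<R_1$,
\begin{equation}\label{eq:ineq}
\int_a^{R_1}\Big(\frac{J_f}{r+\delta}
+\frac{12\delta^2r^2}{(r+\delta)^5}\|f\|^2\Big)dr
\le\int_B\Delta z\,\Delta(hz)\,dx .
\end{equation}
As a function of $x$, the weight $h$ is Lipschitz and $|D^2h|\le C_\delta/|x|$.
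By \eqref{eq:hardy}, multiplication by $h$ is thus a bounded operator on
$H^2_0(B\setminus\Gamma_0)$. Hence both \eqref{eq:ineq} and the inequality
$J_f\ge0$ a.e.\ extend by density to all $z\in H_0^2(B\setminus\Gamma_0)$.

We take $z:=\zeta_{2R_1}w_0$, which equals $w_0$ in $B_{2R_1}$, and split
$$hz=\zeta_{R_1}hz+(1-\zeta_{R_1})hz .$$
The first term lies in $H^2_0(B\setminus\Gamma_0)$ and is supported in
$B_{2R_1}$. By \eqref{eq:biharm}, it contributes nothing to the right-hand side
of \eqref{eq:ineq}. The second term vanishes in $B_{R_1}$, so it is bounded in
$H^2(B)$ independently of $\delta$. Thus the left-hand side of \eqref{eq:ineq},
with $f=f_0$, is bounded independently of $a$ and $\delta$. Letting
$\delta\to0$ and then $a\to0$ gives the first bound. Taking $a=\delta$ and
keeping only the second term on $(\delta,2\delta)$ gives the other.
\end{proof}

\section{Blow-up limit at the crack tip}\label{sec:blowup}

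\subsection{Blow-up of the Airy function}
Let $w_\e(y):=\e^{-3/2}w_0(\e\RR_\e^{-1}y)$. This function belongs to
$H^2_{0,\Sigma_\e}(B_{R_0/\e})$ and, by isotropy,
\begin{equation}\label{eq:uw}
\CC e(u_\e)=S(w_\e)\quad\text{a.e.\ in }B_{R_0/\e}.
\end{equation}

\begin{prop}\label{prop:blowup}
Every sequence $\e_n\to0^+$ has a subsequence $(\e_k)$ such that $w_{\e_k}$
converges strongly in $H^2_{\rm loc}(\R^2)$ to a function
$w_{\Sigma_0}=r^{3/2}g(\theta)$, with $g$ of the form \eqref{eq:g}.
\end{prop}

\begin{proof}
Write $w_\e=r^{3/2}f_\e$, so that $f_\e(r,\cdot)$ is a translate of
$f_0(\e r,\cdot)$ and $J_{f_\e}(r)=J_{f_0}(\e r)$. By
Proposition~\ref{prop:bounds}, for all $0<a<b$ and $R>0$, as $\e\to0$,
\begin{equation}\label{eq:scaled}
0\le\int_a^bJ_{f_\e}\,dr\le b\int_{\e a}^{\e b}J_{f_0}\frac{dr}r\to0,
\qquad\int_R^{2R}\|f_\e\|^2\,dr\le MR .
\end{equation}
On the cylinder $Z:=(a,b)\times\T$ we have $\int_a^bJ_f\,dr=N(f)-L(f)$, where
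\begin{align*}
N(f)&:=\int_Z\big(r^4f_{rr}^2+2r^2f_{r\theta}^2+f_{\theta\theta}^2
+\tfrac9{16}f^2\big)\,dr\,d\theta,\\
L(f)&:=\int_Z\big(\tfrac12r^2f_r^2+\tfrac52f_\theta^2\big)\,dr\,d\theta .
\end{align*}
Recall the interpolation inequality
$\|\nabla f\|_{L^2(Z)}\le t\|D^2f\|_{L^2(Z)}+C_t\|f\|_{L^2(Z)}$, valid for all
$t>0$. It shows that $\sqrt N$ is an equivalent Hilbert norm on $H^2(Z)$, and
that $L(f)\le\frac12N(f)+C\|f\|^2_{L^2(Z)}$.

\medskip
\noindent{\bf Weak compactness.} Take $(a,b)=(1,2)$. By \eqref{eq:scaled} and
the last inequality, $f_\e$ is bounded in $H^2(Z)$ for small $\e$. Therefore
$\int_{B_{2\e}\setminus B_\e}|D^2w_0|^2\le C\e$ for all small $\e$. Summing
over dyadic annuli gives $\int_{B_\varrho}|D^2w_0|^2\le C\varrho$ for
$\varrho\le R_0$, that is,
\begin{equation}\label{eq:decay}
\int_{B_R}|D^2w_\e|^2\,dx\le CR\quad\text{whenever }\e R\le R_0 .
\end{equation}
By Lemma \ref{lem:compact}, a subsequence $w_{\e_k}$ converges weakly in
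$H^2_{\rm loc}(\R^2)$ to a function $w_{\Sigma_0}=r^{3/2}f$ which lies in
$H^2_{0,\Sigma_0}(B_R)$ for every $R$. In particular, for a.e.\ $r$, the
functions $f$, $f_r$ and $f_\theta$ vanish at $\theta=\pi$. By Lemma
\ref{lem:circle}, each of the three terms of $J_f$ is nonnegative.

\medskip
\noindent{\bf Strong convergence.} Let $0<a<b$ be arbitrary. By Rellich's
theorem $L(f_{\e_k})\to L(f)$. Using weak lower semicontinuity,
\eqref{eq:scaled} and $J_f\ge0$, we obtain
$$N(f)\le\lim_{k\to\infty}N(f_{\e_k})=L(f)\le N(f).$$
So equality holds throughout. This shows both that $f_{\e_k}\to f$ strongly in
$H^2(Z)$ and that $J_f=0$ a.e. Hence $w_{\e_k}$ converges strongly in
$H^2_{\rm loc}(\R^2\setminus\{0\})$, and by \eqref{eq:decay} also in
$H^2_{\rm loc}(\R^2)$.

\medskip
\noindent{\bf Form of the limit.} Since $J_f=0$, we have $f_{rr}=0$ and
$Q(f)=0$ for a.e.\ $r$. Thus $f=g(\theta)+r\tilde g(\theta)$. The second bound
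in \eqref{eq:scaled} passes to the limit, and letting $R\to\infty$ in it gives
$\tilde g=0$. Then $Q(g)=0$ and $g(\pi)=g'(\pi)=0$, and Lemma \ref{lem:circle}
yields \eqref{eq:g}.
\end{proof}

\subsection{Blow-up of the displacement}
For $|\theta|<\pi$, the classical opening and sliding modes are
\begin{align}
\phi_1(\theta)&:=\begin{pmatrix}
(\lambda+5\mu)\cos\frac\theta2-(\lambda+\mu)\cos\frac{3\theta}2\\[2pt]
(3\lambda+7\mu)\sin\frac\theta2-(\lambda+\mu)\sin\frac{3\theta}2
\end{pmatrix},\label{eq:phi1}\\
\phi_2(\theta)&:=\begin{pmatrix}
(5\lambda+9\mu)\sin\frac\theta2+(\lambda+\mu)\sin\frac{3\theta}2\\[2pt]
(\lambda-3\mu)\cos\frac\theta2-(\lambda+\mu)\cos\frac{3\theta}2
\end{pmatrix}.\label{eq:phi2}
\end{align}

\begin{thm}\label{thm:blowup}
Given any sequence $\e_n\to0^+$, one can find a subsequence $(\e_k)$, rigid
movements $m_k$ and constants $\kappa_1,\kappa_2\in\R$ such that, with
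$$u_{\Sigma_0}:=\sqrt r\,\big[\kappa_1\phi_1(\theta)+\kappa_2\phi_2(\theta)\big],$$
one has
\begin{align*}
e(u_{\e_k})\chi_{\R^2\setminus\Sigma_{\e_k}}&\to e(u_{\Sigma_0})
&&\text{strongly in }L^2_{\rm loc}(\R^2;\Ms),\\
u_{\e_k}-m_k&\to u_{\Sigma_0}
&&\text{strongly in }H^1_{\rm loc}(\R^2\setminus\Sigma_0;\R^2).
\end{align*}
In particular, $u_{\e_k}-m_k\to u_{\Sigma_0}$ in measure on bounded subsets of
$\R^2$.
\end{thm}

\begin{proof}
Take $(\e_k)$, $w_{\Sigma_0}$ and $c_1,c_2$ from Proposition \ref{prop:blowup}.
We recover a displacement from $w_{\Sigma_0}$ by the classical formula of plane
elasticity \cite{M}, identifying vectors with complex numbers. In
$\R^2\setminus\Sigma_0$,
$$\Delta w_{\Sigma_0}=2r^{-1/2}\big(3c_1\cos\tfrac\theta2
+c_2\sin\tfrac\theta2\big)={\rm Re}\,F',\qquad
F:=4(3c_1+ic_2)\sqrt r\,e^{i\theta/2}.$$
Since $F$ is holomorphic, $e(F)=(\Delta w_{\Sigma_0})I$. Hence the field
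$$u_{\Sigma_0}:=\frac1{2\mu}\Big(\frac{\lambda+2\mu}{2(\lambda+\mu)}F
-\nabla w_{\Sigma_0}\Big)$$
has divergence $\Delta w_{\Sigma_0}/(2\lambda+2\mu)$ and satisfies
\begin{equation}\label{eq:uw0}
\CC e(u_{\Sigma_0})=S(w_{\Sigma_0}).
\end{equation}
Substituting $\nabla w_{\Sigma_0}=\sqrt r\,e^{i\theta}(\frac32g+ig')$ gives the
expression in the statement, with
$$\kappa_1=\frac{3c_1}{4\mu(\lambda+\mu)},\qquad
\kappa_2=-\frac{c_2}{4\mu(\lambda+\mu)} .$$

The strains converge by \eqref{eq:uw}, \eqref{eq:uw0} and Proposition
\ref{prop:blowup}. Each compact subset of the connected set
$\R^2\setminus\Sigma_0$ avoids $\Sigma_{\e_k}$ for large $k$. By (K), there are
rigid movements $m_k$ such that $u_{\e_k}-m_k$ converges in
$H^1_{\rm loc}(\R^2\setminus\Sigma_0;\R^2)$. The limit differs from
$u_{\Sigma_0}$ by a rigid movement, which we add to $m_k$.
\end{proof}

\begin{rem}\label{rem:statement}
Theorem \ref{thm:blowup} departs in three ways from the wording of Theorem 6.4
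in the arXiv version of \cite{BCL}.

(i) In \eqref{eq:ueps} the values of $u_0$ are rotated as well as the variable.
This is needed for \eqref{eq:uw}, which is also used in \cite{BCL}.

(ii) The formulas printed there for $\phi_1,\phi_2$ have misplaced signs and
coefficients. The traction free modes are \eqref{eq:phi1} and \eqref{eq:phi2},
as computed above.

(iii) The displacements are said there to converge in $L^2_{\rm loc}(\R^2)$.
The argument given yields convergence away from $\Sigma_0$, as here, and the
literal claim is false. Indeed, take $\Omega=B_1$, $\psi=0$, the discs
$D_j:=B_{4^{-j}}((-2^{-j},0))$ for $j\ge2$, and
$\Gamma_0:=([-\frac12,0]\times\{0\})\cup\bigcup_j\partial D_j$. Then
\eqref{eq:density} holds. The map $u_0$ equal to $(4^j,0)$ in $D_j$ and to $0$
elsewhere has zero energy, so it is a minimizer. But it is not square
integrable in any neighborhood of $0$.
\end{rem}

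\section{Energy release rate}\label{sec:err}

\begin{thm}\label{thm:err}
Let $\Gamma_\e\in\K(\ol\Omega)$ have uniformly bounded length and converge to
$\Gamma$ in the Hausdorff distance as $\e\to0$. Given $\e_n\to0^+$, let $(\e_k)$
and $u_{\Sigma_0}$ be as constructed in Theorem \ref{thm:blowup}, the
subsequence being refined so that $\RR_{\e_k}$ converges to a rotation $\RR$.
Then
$$\lim_{k\to\infty}\frac1{\e_k}\G(\e_k\Gamma_{\e_k})=\F(\Gamma),$$
where, for any $R$ with $\Gamma\subset B_R$, and with $\nu$ the outer normal to
$B_R$,
\begin{multline}\label{eq:F}
\F(\Gamma):=\min_{v\in LD(\R^2\setminus(\Sigma_0\cup\RR(\Gamma)))}
\Big\{\frac12\int_{\R^2}\CC e(v):e(v)\,dx
+\int_{B_R}\CC e(u_{\Sigma_0}):e(v)\,dx\\
-\int_{\partial B_R}\big(\CC e(u_{\Sigma_0})\nu\big)\cdot v\,d\HH^1\Big\}.
\end{multline}
\end{thm}

\begin{proof}
The connected sets $K_k:=\Sigma_{\e_k}\cup\RR_{\e_k}(\Gamma_{\e_k})$ converge to
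$K:=\Sigma_0\cup\RR(\Gamma)$. Length is lower semicontinuous on compact
connected sets (Go\l\c ab's theorem, see \cite{Fa}), so $K$ is Lebesgue
negligible. Extending fields by zero, we regard
$$X_k:=X\big(\e_k^{-1}\RR_{\e_k}(\Omega),K_k\big)\quad\text{and}\quad
X:=X(\R^2,K)$$
as subspaces of $L^2(\R^2;\Ms)$. By Proposition \ref{prop:blowup},
$$s_k:=S(\zeta_Rw_{\e_k})\to s:=S(\zeta_Rw_{\Sigma_0})
\quad\text{strongly in }L^2(\R^2;\Ms).$$

\medskip
\noindent{\bf Both sides are distances.} For large $k$, formula \eqref{eq:G}
with $\varrho=\e_kR$ becomes, after rescaling,
$$\frac1{\e_k}\G(\e_k\Gamma_{\e_k})=-\frac12d_*(s_k,X_k)^2 .$$
Next let $v\in LD(\R^2\setminus K)$. On each half-annulus
$\{R<|x|<2R,\ \pm x_2>0\}$, the map $v$ is $H^1$ by Korn's inequality, and $s$
is divergence free and smooth up to the boundary. The normal component of $s$
vanishes on both sides of $\Sigma_0$, because it is a rotated tangential
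derivative of $\nabla(\zeta_Rw_{\Sigma_0})$, which is zero on $\Sigma_0$. We
integrate by parts on the two half-annuli. The terms on the positive $x_1$-axis
cancel, and we get
$$\int_{\R^2\setminus B_R}s:e(v)\,dx=-\int_{\partial B_R}(s\nu)\cdot v\,d\HH^1 .$$
As $s=\CC e(u_{\Sigma_0})$ near $\ol B_R$, the last two terms in \eqref{eq:F}
add up to $\int_{\R^2}s:e(v)\,dx$. By \eqref{eq:dual}, the minimum in
\eqref{eq:F} is attained and
$$\F(\Gamma)=-\frac12d_*(s,X)^2 .$$
It remains to show that $d_*(s_k,X_k)\to d_*(s,X)$.

\medskip
\noindent{\bf Upper bound.} Each $\tau\in X$ has compact support in
$\R^2\setminus K$, so it belongs to $X_k$ for large $k$. Hence
$\limsup_kd_*(s_k,X_k)\le d_*(s,X)$.

\medskip
\noindent{\bf Lower bound.} Along a subsequence, choose $\tau_k\in X_k$ such
that $\|s_k-\tau_k\|_*$ tends to $\liminf_kd_*(s_k,X_k)$ and $\tau_k\wto\tau$
weakly in $L^2(\R^2;\Ms)$. By weak lower semicontinuity of the norm, it
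suffices to prove that $\tau\in\ol X$.

By Lemma \ref{lem:airy}, rescaled, $\tau_k=S(z_k)$ in $B_{R_0/\e_k}$ with
$z_k\in H^2_{0,K_k}(B_{R_0/\e_k})$. Lemma \ref{lem:compact} then gives
$\tau=S(z)$ in $\R^2$, with $z\in H^2_{0,K}(B_n)$ for every $n$. The fields
$S(\zeta_nz)$ therefore belong to $\ol X$. They coincide with $\tau$ in $B_n$,
and by \eqref{eq:hardy} their $L^2$ norms are at most $C\|\tau\|_{L^2(\R^2)}$.
So they converge weakly to $\tau$, and $\tau\in\ol X$.
\end{proof}

\appendix
\section{A technical lemma}

\noindent The following statement is of \v Sver\'ak type \cite{S}. Its proof is
a standard cut-off argument; a similar covering is used in
\cite[Section 6]{GLM}.

\begin{lem}\label{lem:compact}
Let $K_k$ be closed connected sets containing $0$ and converging to an
unbounded closed set $K$. Let $z_k\in H^2_{0,K_k}(B_{\varrho_k})$ with
$\varrho_k\to\infty$, and assume that
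$\limsup_k\|D^2z_k\|_{L^2(B_R)}<\infty$ for every $R$. Then a subsequence of
$(z_k)$ converges weakly in $H^2_{\rm loc}(\R^2)$ to a function $z$, and
$z\in H^2_{0,K}(B_R)$ for every $R$.
\end{lem}

\begin{proof}
For each $R$ we have $K_k\not\subset B_R$ when $k$ is large. By
\eqref{eq:hardy}, $(z_k)$ is bounded in $H^2(B_R)$, and a diagonal argument
gives the weak limit $z$.

Fix $R$, and choose $\eta_k\to0$ with $\eta_k>\dist(x,K_k)$ for all
$x\in K\cap\ol B_R$. Let $\{a_i\}$ be a maximal $\eta_k$-separated subset of
$K_k\cap B_{R+\eta_k}$. The discs $B_{2\eta_k}(a_i)$ cover $K\cap\ol B_R$. The
discs $B_{4\eta_k}(a_i)$ have universally bounded overlap, and their union
$U_k$ lies in $B_{2R}$ for large $k$. Applying \eqref{eq:hardy} in each of them
and summing, we get
$$\int_{U_k}\big(\eta_k^{-4}z_k^2+\eta_k^{-2}|\nabla z_k|^2\big)\,dx
\le C\int_{B_{2R}}|D^2z_k|^2\,dx\le C' .$$
The function $\chi_k:=\prod_i\big(1-\zeta_{2\eta_k}(\cdot-a_i)\big)$ vanishes
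near $K\cap\ol B_R$, equals $1$ outside $U_k$, and satisfies
$|D^j\chi_k|\le C\eta_k^{-j}$ for $j\le2$. Hence $(\chi_kz_k)$ is a bounded
sequence in $H^2_{0,K}(B_R)$, and
$\|\chi_kz_k-z_k\|_{L^2(B_R)}\le C\eta_k^2$. It therefore converges weakly to
$z$, so that $z\in H^2_{0,K}(B_R)$.
\end{proof}

\end{document}
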